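\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{hyp}{Assumption}
\newtheorem{rk}{Remark}

\newcommand{\Hb}{H^{\mathrm{bulk}}}
\newcommand{\II}{\mathcal I}
\newcommand{\FF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Spec}{Spec}

\title{Sharp finite-size errors for the bulk and edge indices\\ of open chiral chains}
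\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jezequel, Tauber and Delplace defined regularized bulk and edge indices for an open chiral chain of length $L$, and proved that a bulk gap puts them within $e^{-c\sqrt L}$ of an integer. We estimate the error for the whole range of the regularization parameter. It is bounded by a sum of three terms and, in the best regime, decays like $e^{-L/\xi}$ for an explicit length $\xi$. A lower bound shows that the three terms are all needed and that $\xi$ is optimal up to adding three times the coupling range. The integer is the index of the half-infinite chain. We then show that exponential convergence persists when the spectral gap is replaced by localization at zero energy. For ergodic nearest-neighbor chains no gap of any kind is required: the finite-size index counts Lyapunov exponents, and we compute its exact rate of convergence.
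\end{abstract}

\section{Introduction}

A one-dimensional insulator with chiral symmetry carries an integer index. It can be read in the bulk, as a winding number, or at the edge of a half-infinite chain, as a signed number of zero modes. The two readings agree in the presence of a spectral gap \cite{PSB} and, for nearest-neighbor chains, of a mobility gap \cite{GS}. On a finite open chain the two ends compensate each other and these definitions give zero, so that other formulas are needed for simulations and experiments.

Several are available. With periodic boundary conditions one can use finite-volume versions of the bulk formula \cite{Prodan}. With open ones, the spectral localizer produces the index as the signature of an auxiliary matrix \cite{LSB,CSB,BSW}; it also applies in a mobility gap if the infinite-volume Hamiltonian is flattened first \cite{Stoiber}. Jezequel, Tauber and Delplace \cite{JTD} proposed instead an observable of the open chain itself: the chiral charge of its left half, filtered in an energy window of width $\delta$. This point of view was developed further in \cite{JD}. The main theorem of \cite{JTD} concerns chains with coupling range $d$, coupling strength $K_d$ and bulk gap $(-\Delta,\Delta)$. It states that for $\delta=\sqrt{128\Delta dK_d/L}$ the observable is an integer up to an error
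\begin{equation}\label{eq:JTD}
\mathrm{poly}(K_d,d,L)\,\exp\Big(-\sqrt{\frac{L\Delta}{128\,dK_d}}\Big).
\end{equation}
We are not aware of a later improvement of this estimate.

In this paper we keep the same observable and find the size of its error. Under the assumptions of \cite{JTD}, and up to a polynomial factor in $L/\xi$, the distance to the index of the half-infinite chain is at most
\[
e^{-2\Delta/\delta}+e^{-L/\xi}+\frac{\Delta^2}{\delta^2}\,e^{-2L/\xi},\qquad \xi=d+\frac{dK_d}{e\Delta}.
\]
For integer $d$ and $K_d>2e\Delta$, the same expression with $\xi-3d$ in place of $\xi$ is a lower bound for the worst case, up to a factor independent of $L$ and $\delta$. Next we remove the spectral gap. If the Green function decays exponentially at zero energy, the estimate survives with $\mathcal O(\delta^\infty)$ as its first term. Finally, for ergodic nearest-neighbor chains, critical ones included, we obtain the limit and the exact exponent of the error for exponentially small $\delta$.

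The square root in \eqref{eq:JTD} comes from using the locality of $\tanh(H/\delta)$, which deteriorates as $\delta\to0$. We rely instead on the localization of low-energy spectral subspaces, which does not involve $\delta$, and on an inequality that bounds the quantization error by a charge fluctuation. The link between small charge fluctuations and quantization is a known one, see in particular \cite{BBDF}, and it is close in spirit to the index of a pair of projections \cite{ASS} and to the approximate quantization of traces in \cite{HL}. Our weighted estimates follow the method of Combes and Thomas \cite{CT}.

Section~2 contains the setting and the statements. In Section~3 we derive the upper bounds from a few intermediate propositions. These are proved in Section~4, together with the lower bound and the exact asymptotics.

\section{Setting and main results}

\subsection{One-dimensional chiral chain}

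The bulk Hilbert space is $\ell^2(\Z)\otimes\mathbb C^{2m}$. The Hamiltonian is self-adjoint and anticommutes with the on-site chiral operator $C$:
\[
C=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \Hb=\begin{pmatrix}0&T^*\\T&0\end{pmatrix},
\]
where $T$ acts on $\ell^2(\Z)\otimes\mathbb C^m$. We write $A_{x,y}$ for the blocks of an operator in the position basis, $\norm\cdot$ for the operator norm and $\norm\cdot_2$ for the Hilbert--Schmidt norm. The first two assumptions are those of \cite{JTD}.

\begin{hyp}[Short range]\label{hyp:range}
There are $d,K_d>0$ such that $\sup_x\sum_y\norm{\Hb_{x,y}}e^{|x-y|/d}\le K_d$.
\end{hyp}

\begin{hyp}[Spectral gap]\label{hyp:gap}
There is $\Delta>0$ such that $\Spec(\Hb)\cap(-\Delta,\Delta)=\emptyset$.
\end{hyp}

Note that $\Delta\le\norm{\Hb}\le K_d$. With these constants we form a length and an effective number of channels,
\begin{equation}\label{eq:xi}
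\xi=d\Big(1+\frac{K_d}{e\Delta}\Big),\qquad \NN=m(1+d)\Big(1+\log\frac{K_d}{\Delta}\Big).
\end{equation}
The next assumption is a weaker substitute for Assumption~\ref{hyp:gap}. It allows zero to belong to the spectrum.

\begin{hyp}[Localization at zero energy]\label{hyp:loc}
There are $\kappa\in(0,1/d]$ and a matrix $G=(G_{x,y})$ with $\Hb G=1$ entrywise, such that for all $\mu<\kappa$ and $\epsilon>0$
\[
\norm{G_{x,y}}\le c_{\mu,\epsilon}\,e^{\epsilon|y|}e^{-\mu|x-y|},\qquad x,y\in\Z.
\]
\end{hyp}

The columns of $G$ are then in $\ell^2$, so $\Hb$ has dense range and is injective. Hence $G$ is the matrix of the self-adjoint, possibly unbounded, inverse of $\Hb$. In particular $G_{x,y}^*=G_{y,x}$ and $CG=-GC$.

\begin{rk}\textit{When Assumption~\ref{hyp:loc} holds:}\label{rk:loc}
Let Assumption~\ref{hyp:range} be satisfied. A spectral gap gives Assumption~\ref{hyp:loc} with $\kappa=1/\xi$, see Section~\ref{sec:weights}. For a random Hamiltonian, it follows almost surely from the fractional moment bound \cite{AM}
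\[
\sup_{0<\eta<1}\mathbb E\,\norm{(\Hb-i\eta)^{-1}_{x,y}}^s\le c\,e^{-s\kappa|x-y|}\qquad\text{for some }s\in(0,1).
\]
Indeed, for $\mu<\kappa$, Fatou's lemma shows that $\sum_{x,y}(1+y^2)^{-1}e^{s\mu|x-y|}\norm{(\Hb-i\eta)^{-1}_{x,y}}^s$ is almost surely bounded along some sequence $\eta\to0$, and an entrywise limit point provides $G$. Localization for disordered chiral strips is studied in \cite{Shapiro}; see also Remark~\ref{rk:strip}.
\end{rk}

We place the middle of the chain at the origin. For real $L>0$ let $\Lambda_L=\{x\in\Z:|x+\frac12|<L/2\}$. When $L$ is an even integer, $\Lambda_L$ has $L$ sites, and the \emph{open chain of length $L$} is the restriction of $\Hb$ to it. Our upper bounds hold for a larger family of boundary conditions. Let $\CC_L$ be the set of Hamiltonians
\[
H=D\Hb D+V\qquad\text{on }\ell^2(\Lambda)\otimes\mathbb C^{2m},
\]
where $\Lambda\supset\Lambda_L$ is a finite interval, $D:\Lambda\to[0,1]$ equals $1$ on $\Lambda_L$, and $V$ is a chiral Hermitian matrix with $V_{x,y}=0$ unless $x,y$ are both on the left or both on the right of $\Lambda_L$. No bound on $V$ is required. The family contains the open chain of length $L$, as well as longer chains of any parity. It satisfies $\CC_L\subset\CC_{L'}$ for $L'\le L$.

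\subsection{Bulk and edge indices}

Let $\theta$ be the projection on the sites $x<0$, and $\theta^\perp=1-\theta$. For $\delta>0$ set $S=\tanh(H/\delta)$ and $f(E)=1-\tanh^2(E/\delta)$, so that $e^{-2|E|/\delta}\le f(E)\le4e^{-2|E|/\delta}$.

\begin{Definition}[\cite{JTD}]
For a chiral Hamiltonian $H$ on a finite interval, the edge and bulk indices are $\Tr\big(C\theta(1-S^2)\big)$ and $\frac12\Tr\big(CS[\theta,S]\big)$.
\end{Definition}

Since $\Tr(C\theta)=0$ and $CS=-SC$, both are equal to $-\Tr(C\theta S^2)$. We denote their common value by $\II(H,\delta)$. We compare it with the index of the half-infinite chain,
\[
\nu=\dim\ker T_+-\dim\ker T_+^*,
\]
where $T_+$ is the restriction of $T$ to $x\ge0$. Both kernels are finite-dimensional by Proposition~\ref{prop:infinite} below. With a spectral gap, $\nu$ is the usual bulk winding number up to the choice of orientation \cite[Section~3]{GS}.

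\begin{Theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $\Hb$ satisfy Assumptions~\ref{hyp:range} and~\ref{hyp:gap}, let $L,\delta>0$ and $H\in\CC_L$. Then
\begin{equation}\label{eq:main}
|\II(H,\delta)-\nu|\le c\,\NN\Big(1+\frac L\xi\Big)^{11}\Big(e^{-2\Delta/\delta}+e^{-L/\xi}+\frac{\Delta^2}{\delta^2}e^{-2L/\xi}\Big)
\end{equation}
whenever the right-hand side is less than $1/2$. If $\Hb$ has finite range $r_0\ge1$, one may replace $\NN$ by $mr_0$.
\end{Theorem}

The three terms account for the bulk states that pass the filter, for the tails of the edge modes beyond the middle of the chain, and for the splitting of the edge modes. The second one dominates in the window
\[
\Delta\,e^{-L/(2\xi)}\le\delta\le 2\Delta\xi/L,
\]
where the error is at most $3c\,\NN(1+L/\xi)^{11}e^{-L/\xi}$. For such $\delta$, rounding $\II$ returns $\nu$ as soon as $L\ge c'\xi\log(2\NN)$, with $c'$ absolute. For finite-range chains this is the regime $\Delta L\gg dK_d$ singled out in \cite{JTD}, with no logarithmic loss in $K_d/\Delta$. The exponents in \eqref{eq:main} are essentially the best possible.

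\begin{Theorem}\label{thm:lower}
Let $d\ge1$ be an integer, $K_d>2e\Delta>0$ and $\xi_-=\xi-3d$. There are two translation-invariant Hamiltonians with $m=1$ that satisfy Assumptions~\ref{hyp:range} and~\ref{hyp:gap} with these constants and have the following property. For every $\delta>0$ and every positive multiple $L$ of $4d$, one of the two open chains of length $L$ satisfies
\[
|\II(H,\delta)-\nu|\ge\frac d{18}\Big(\frac{2e\Delta}{K_d}\Big)^4\min\Big\{1,\ e^{-2\Delta/\delta}+e^{-L/\xi_-}+\frac{\Delta^2}{\delta^2}e^{-2L/\xi_-}\Big\}.
\]
\end{Theorem}

In particular $\xi_-/\xi\to1$ as $\Delta/K_d\to0$, so that even the constant $1/e$ in \eqref{eq:xi} is sharp. Theorem~\ref{thm:lower} also shows that the square root in \eqref{eq:JTD} cannot be removed for the value of $\delta$ chosen there. We do not determine the optimal length within $[\xi-3d,\xi]$, and we have not optimized the polynomial prefactor.

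Without a spectral gap, the estimate keeps its form.

\begin{Theorem}\label{thm:mobility}
Let $\Hb$ satisfy Assumptions~\ref{hyp:range} and~\ref{hyp:loc}. For all $0<\mu<\kappa$ and $N\ge1$ there is $c=c(\Hb,\mu,N)$ such that, for all $L,\delta>0$ and $H\in\CC_L$,
\begin{equation}\label{eq:mobility}
|\II(H,\delta)-\nu|\le c\,\big(\delta^N+e^{-\mu L}+\delta^{-2}e^{-2\mu L}\big)
\end{equation}
whenever the right-hand side is less than $1/2$.
\end{Theorem}

Thus $\delta=e^{-aL}$ with any $0<a\le\kappa/2$ gives an error at most $e^{-\kappa L+o(L)}$. This is also of use for a gapped chain, because it replaces the worst-case rate $1/\xi$ by the decay rate of its own Green function.

Both upper bounds start from an inequality that requires no assumption at all. Its right-hand side can be computed on the sample.

\begin{prop}\label{prop:fluct}
For every chiral Hamiltonian $H$ on a finite interval and every $\delta>0$,
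\[
\dist\big(\II(H,\delta),\Z\big)\le\FF(H,\delta):=\big\|[\theta,1-S^2]\big\|_2^2+\big\|[\theta,S\sqrt{1-S^2}]\big\|_2^2 .
\]
\end{prop}

\paragraph{Sketch of the proof.}
Up to an integer, $\II$ is the mean number of particles on the left half of the chain in an auxiliary Slater state, and $\FF$ is twice the variance of that number. In an eigenbasis of $H$, $\FF$ is a sum of nonnegative terms indexed by pairs of eigenvalues. States of energy $|E|<\Delta$ decay away from the edges at a rate at least $(1-|E|/\Delta)/\xi$. Pairs with one low energy therefore contribute $e^{-L/\xi}$, pairs of two low energies contribute $(\Delta/\delta)^2e^{-2L/\xi}$, and the others are cut by the filter. Since the estimate is uniform on $\CC_L$, we can attach the rest of the infinite chain continuously, and this identifies the integer.

\subsection{An example: ergodic nearest-neighbor chains}

Consider the multichannel Su--Schrieffer--Heeger chain, which is the model of \cite{GS} up to a reflection:
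\begin{equation}\label{eq:strip}
(T\psi)(x)=t_{1,x}\psi(x)+t_{2,x}\psi(x+1),\qquad t_{1,x},t_{2,x}\in GL_m(\mathbb C).
\end{equation}
We assume only that the sequence $(t_{1,x},t_{2,x})_{x\in\Z}$ is stationary and ergodic, with $\log\norm{t_{j,0}^{\pm1}}$ integrable. The two-sided multiplicative ergodic theorem \cite{Oseledets} provides deterministic numbers $\gamma_1\ge\dots\ge\gamma_m$ and, almost surely, a basis $\phi_1,\dots,\phi_m$ of solutions of the recursion $T\phi=0$ such that, as $x\to\pm\infty$,
\begin{equation}\label{eq:oseledets}
\norm{\phi_i(x)}=e^{-\gamma_ix+o(|x|)},\qquad|\det(\phi_1(x),\dots,\phi_m(x))|=e^{-(\gamma_1+\dots+\gamma_m)x+o(|x|)}.
\end{equation}
For $m=1$ one has $\gamma_1=\mathbb E\log|t_{2,0}/t_{1,0}|$.

\begin{Theorem}\label{thm:lyapunov}
Let $H_L$ be the open chain of even length $L$ for \eqref{eq:strip}. Almost surely the following holds. Let $\delta_L=e^{-aL+o(L)}$ with $a>0$ and $a\notin\{\gamma_1,\dots,\gamma_m\}$, and let $k=\#\{i:\gamma_i>a\}$. If $k\ge1$, then
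\[
k-\II(H_L,\delta_L)=\exp\Big(-L\min\{\gamma_k,\,2(\gamma_k-a)\}+o(L)\Big).
\]
If $k=0$, then $\II(H_L,\delta_L)$ tends to zero faster than any exponential.
\end{Theorem}

As $a$ varies, the finite-size index thus traces out the counting function of the positive $\gamma_i$. For small $a$ its limit is $\#\{i:\gamma_i>0\}$, which is the formula for $\nu$ found in \cite{GS} when no exponent vanishes. The theorem is a quantitative, disordered counterpart of the splitting of singular values of truncated Toeplitz matrices \cite{BS}.

\begin{rk}\textit{Localized and critical chains:}\label{rk:strip}
If the hoppings are bounded and no $\gamma_i$ vanishes, Assumption~\ref{hyp:loc} holds with $\kappa=\min_i|\gamma_i|$ and $d=1/\kappa$, see Section~\ref{sec:lyapunov}. The case $m=1$, $\gamma_1>0$ then shows that the rates $\kappa$ and $2\kappa$ in Theorem~\ref{thm:mobility} cannot be improved. Theorem~\ref{thm:lyapunov} also applies at a phase transition, where some $\gamma_i=0$. The index then counts the exponentially localized edge modes that survive at criticality \cite{VJP}. This contrasts with the half-integers found in \cite{BOH} for an infinite critical chain at low temperature.
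\end{rk}

\section{Proof of the main theorems}

\subsection{Proof of Proposition~\ref{prop:fluct}}

Define
\[
\Pi=\frac{1-C}2+C(1-S^2)+S\sqrt{1-S^2}.
\]
This is a version of the projection that defines the index map in $K$-theory. The operator $2\Pi-1=C(1-2S^2)+2S\sqrt{1-S^2}$ is a sum of two anticommuting Hermitian terms, and its square is $(1-2S^2)^2+4S^2(1-S^2)=1$. So $\Pi$ is an orthogonal projection. An operator that anticommutes with $C$ has zero trace, hence
\[
\Tr(\theta\Pi\theta)=\tfrac12\Tr\theta+\II(H,\delta),\qquad\tfrac12\Tr\theta\in\Z.
\]
If $\pi_j\in[0,1]$ are the eigenvalues of $\theta\Pi\theta$, we obtain
\[
\dist(\II,\Z)\le\sum_j\min(\pi_j,1-\pi_j)\le2\sum_j\pi_j(1-\pi_j)=2\norm{\theta^\perp\Pi\theta}_2^2=\norm{[\theta,\Pi]}_2^2.
\]
Finally $[\theta,\Pi]=C[\theta,1-S^2]+[\theta,S\sqrt{1-S^2}]$. The first term commutes with $C$ and the second anticommutes with it, so they are orthogonal for the Hilbert--Schmidt product. \qed

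\subsection{Preliminary results}

\paragraph{Spectral form of the fluctuation.}
Let $E_i$ be the eigenvalues of $H$. Indices $i,j$ on an operator refer to its matrix elements in a corresponding orthonormal eigenbasis. With $u_i=E_i/\delta$ and the identity $\cosh^{-2}u+i\tanh u/\cosh u=(1-i\sinh u)^{-1}$, we find
\[
\FF=\sum_{i,j}\frac{(\sinh u_i-\sinh u_j)^2}{\cosh^2u_i\cosh^2u_j}\,|\theta_{ij}|^2.
\]
For $|u|\le|u'|$ one has $|\sinh u-\sinh u'|\le\min(2,|u-u'|)\cosh u'$. Therefore
\begin{equation}\label{eq:spectral}
\FF\le8\sum_{|E_i|\le|E_j|}e^{-2|E_i|/\delta}\min\Big(4,\frac{(E_i-E_j)^2}{\delta^2}\Big)|\theta_{ij}|^2.
\end{equation}

\paragraph{Localization of low-energy states.}
Let $P_E$ be the spectral projection of $H$ on $[-E,E]$, and let $\chi$ be the indicator function of $\Lambda_L$. For $\mu>0$ we use the weight
\[
\varrho(x)=e^{\mu r(x)},\qquad r(x)=\min\big(|x+\tfrac12|,L/2\big),
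\]
which grows away from the middle of the chain and is constant outside $\Lambda_L$. In the gapped case we choose
\begin{equation}\label{eq:param}
\lambda=L/\xi,\qquad M=1+\lambda,\qquad\mu=(1-1/M)/\xi,\qquad\tau(E)=\max(0,1-E/\Delta).
\end{equation}
Note that $\mu L\ge\lambda-1$.

\begin{prop}\label{prop:agmon}
Let Assumption~\ref{hyp:range} hold and $H\in\CC_L$.
\begin{itemize}
\item[(a)] Under Assumption~\ref{hyp:gap} and with \eqref{eq:param}, $\norm{\varrho^{-1}P_E}\le Me^{-\tau(E)\mu L/2}$ for all $E\ge0$.
\item[(b)] Under Assumption~\ref{hyp:loc}, let $0<\mu<\kappa$ and $\Gamma\ge\max(1,\norm{\chi\varrho^{-1}G\varrho})$. Then $\norm{\varrho^{-1}P_{1/(2\Gamma)}}\le(1+2K_d\Gamma)e^{-\mu L/2}$.
\end{itemize}
\end{prop}

The next estimate measures how much crosses the middle of the chain. Using a resolvent rather than $H$ itself avoids powers of $K_d/\Delta$ in Theorem~\ref{thm:main}.

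\begin{prop}\label{prop:channels}
Let Assumptions~\ref{hyp:range} and~\ref{hyp:gap} hold, $H\in\CC_L$ and $Q=\Delta[\theta,(H-i\Delta)^{-1}]$. With \eqref{eq:param}, $\norm{\varrho Q\varrho}_2^2\le64\,\NN M^4$. For finite range $r_0\ge1$ one may replace $\NN$ by $mr_0$.
\end{prop}

\paragraph{The infinite chain.}
Let $g(E)=\tanh^2(E/\delta)/E$, a continuous odd function. By cyclicity of the trace, $\II(H,\delta)=\frac12\Tr(Cg(H)[\theta,H])$. Under Assumption~\ref{hyp:range} the entries of $[\theta,\Hb]$ are absolutely summable, so this operator is trace class and we may define
\[
\II_\infty(\delta)=\tfrac12\Tr\big(Cg(\Hb)[\theta,\Hb]\big).
\]
This is a continuous function of $\delta>0$.

\begin{prop}\label{prop:infinite}
Under Assumptions~\ref{hyp:range} and~\ref{hyp:loc}, the kernels of $T_+$ and $T_+^*$ are finite-dimensional, and $\II_\infty(\delta)\to\nu$ as $\delta\to0$.
\end{prop}

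\begin{Lemma}\label{lem:same}
Fix $L,\delta$ and suppose that $\FF(H,\delta)\le\varepsilon<1/2$ for all $H\in\CC_L$. Then there is one integer $n$ such that $|\II(H,\delta)-n|\le\varepsilon$ for all $H\in\CC_L$, and $|\II_\infty(\delta)-n|\le\varepsilon$.
\end{Lemma}

\begin{proof}
Extending $H$ by zero to a larger interval keeps it in $\CC_L$ and does not change $\II$. Two elements of $\CC_L$ on the same interval are joined within $\CC_L$ by interpolating $D$ and $V$ linearly. Along the path $\II$ is continuous and, by Proposition~\ref{prop:fluct}, avoids half-integers. This gives the first claim. The restrictions $H_\Lambda$ of $\Hb$ to intervals $\Lambda\supset\Lambda_L$ belong to $\CC_L$. As $\Lambda\nearrow\Z$, $g(H_\Lambda)\to g(\Hb)$ strongly and $[\theta,H_\Lambda]\to[\theta,\Hb]$ in trace norm, so that $\II(H_\Lambda,\delta)\to\II_\infty(\delta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

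We choose units in which $\Delta=1$ and put $\beta=1/\delta$. Let $\varepsilon(L,\delta)$ be the right-hand side of \eqref{eq:main}. We first show that, for $c$ large enough,
\begin{equation}\label{eq:Fbound}
\FF(H,\delta)\le\varepsilon(L,\delta)\qquad\text{for all }H\in\CC_L,\quad\text{if }\lambda,\beta\ge1.
\end{equation}
Propositions~\ref{prop:agmon}(a) and~\ref{prop:channels} give, for all $E,E'\ge0$,
\begin{equation}\label{eq:PQP}
\norm{P_EQP_{E'}}_2^2\le\mathcal B\,e^{-\lambda(\tau(E)+\tau(E'))},\qquad\mathcal B=64e^2\NN M^8.
\end{equation}
Set $s_{ij}=|E_i-E_j|$. Then
\[
s_{ij}^2|\theta_{ij}|^2=(1+E_i^2)(1+E_j^2)|Q_{ij}|^2\le2(1+E_i^2)^2(1+s_{ij}^2)|Q_{ij}|^2.
\]
The quantity $(1+s^2)\min(4/s^2,\beta^2)$ is always at most $5\beta^2$, and it is at most $8\lambda^2$ when $s>1/\lambda$. With $\omega(E)=(1+E^2)^2e^{-2\beta E}$, inequality \eqref{eq:spectral} therefore yields
\[
\FF\le128\lambda^2\sum_i\omega(|E_i|)\sum_j|Q_{ij}|^2+80\beta^2\sum_i\omega(|E_i|)\sum_{j:\,|E_j|\le|E_i|+1/\lambda}|Q_{ij}|^2.
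\]
Since $\beta\ge1$, we have $0\le-\omega'\le2\beta\omega$. We write $\omega(|E_i|)=\int_{|E_i|}^\infty(-\omega')$ and apply \eqref{eq:PQP}, with $E'=\infty$ in the first sum and $E'=E+1/\lambda$ in the second. This gives
\[
\FF\le\mathcal B\big(128\lambda^2J(\lambda)+80e\,\beta^2J(2\lambda)\big),\qquad J(b)=\int_0^\infty(-\omega'(E))\,e^{-b\tau(E)}\,dE.
\]
For $b\ge1$,
\[
J(b)\le4e^{-2\beta}+8\beta\int_0^1e^{-2\beta E-b(1-E)}dE\le12\,b\,(e^{-2\beta}+e^{-b}).
\]
Indeed, the last integral is always at most $e^{-2\beta}+e^{-b}$, which suffices if $\beta\le b$, and it is at most $e^{-b}/\beta$ if $\beta>b$. Moreover $\beta^2e^{-2\beta}\le\lambda^2(e^{-2\beta}+e^{-\lambda})$. This is clear for $\beta\le\lambda$, and otherwise follows because $\beta^2e^{-2\beta}$ decreases on $[1,\infty)$. Hence $\FF$ is bounded by an absolute constant times $\mathcal B\lambda^3(e^{-2\beta}+e^{-\lambda}+\beta^2e^{-2\lambda})$, which proves \eqref{eq:Fbound}.

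It remains to identify the integer. Take $c\ge e^{22}$ and assume $\varepsilon(L,\delta)<1/2$. Then $\beta\ge11$ and $\lambda\ge22$, so each of the three terms of $\varepsilon(sL,\delta/s)$ is decreasing in $s\ge1$. Lemma~\ref{lem:same} thus applies to every pair $(sL,\delta/s)$, and the continuous function $s\mapsto\II_\infty(\delta/s)$ avoids half-integers on $[1,\infty)$. It tends to $\nu$ by Proposition~\ref{prop:infinite} and Remark~\ref{rk:loc}. The integer given by Lemma~\ref{lem:same} at $s=1$ is therefore $\nu$. \qed

\subsection{Proof of Theorem~\ref{thm:mobility}}

Here $c$ denotes constants that do not depend on $L$, $\delta$ or $H\in\CC_L$. We may assume $\delta<1$. Fix $\mu'\in(\mu,\kappa)$ and set
\[
L'=\min\Big(L,\ \frac{N+2}\mu\log\frac1\delta\Big),\qquad\epsilon=\min\Big(\frac{\mu'-\mu}4,\ \frac\mu{2(N+2)}\Big).
\]
We view $H$ as an element of $\CC_{L'}$, and build $\chi$ and $\varrho$ from $L'$ and $\mu'$. Since $\varrho(y)/\varrho(x)\le e^{\mu'|x-y|}$, Assumption~\ref{hyp:loc} and the symmetry of $G$ give $\norm{\chi\varrho^{-1}G\varrho}_2\le ce^{\epsilon L'}$. So we can take $\Gamma=ce^{\epsilon L'}$ in Proposition~\ref{prop:agmon}(b). With $E_0=1/(2\Gamma)$ and $P=P_{E_0}$ we get
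\[
\alpha:=\norm{\varrho^{-1}P}\le c\,\Gamma e^{-\mu'L'/2}.
\]
Let $W=[\theta,H]$, so that $|W_{ij}|=|E_i-E_j||\theta_{ij}|$. If $x$ and $y$ are on opposite sides of the middle, then $r(x)+r(y)\le|x-y|$. As $\mu'<1/d$ and $V$ commutes with $\theta$, it follows that $\norm{\varrho W\varrho}_2\le c$. Hence $\norm W_2\le c$, $\norm{PW}_2\le c\alpha$ and $\norm{PWP}_2\le c\alpha^2$.

We split the sum \eqref{eq:spectral} into the pairs with $|E_i|>E_0/2$, those with $|E_i|\le E_0/2$ and $|E_j|>E_0$, and the remaining ones, for which both energies lie in $[-E_0,E_0]$. This gives
\begin{align*}
\FF&\le c\big(\delta^{-2}e^{-E_0/\delta}\norm W_2^2+E_0^{-2}\norm{PW}_2^2+\delta^{-2}\norm{PWP}_2^2\big)\\
&\le c\big(\delta^{-2}e^{-1/(2\Gamma\delta)}+\Gamma^4e^{-\mu'L'}+\Gamma^4\delta^{-2}e^{-2\mu'L'}\big).
\end{align*}
By the choice of $\epsilon$ we have $\Gamma\le c\delta^{-1/2}$, so the first term is at most $c\delta^N$. The other two are at most $c(e^{-\mu L'}+\delta^{-2}e^{-2\mu L'})$, and if $L'<L$ this is again at most $c\delta^N$. Thus $\FF$ is bounded on $\CC_L$ by the right-hand side of \eqref{eq:mobility}.

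By Proposition~\ref{prop:infinite} there is $\delta_0\in(0,1)$ such that $|\II_\infty(\delta)-\nu|<1/2$ for $\delta\le\delta_0$. We enlarge $c$ so that $c\delta^N<1/2$ forces $\delta\le\delta_0$. The integer $n$ of Lemma~\ref{lem:same} then satisfies $|n-\nu|<1$. \qed

\section{Remaining proofs}

\subsection{Proof of Proposition~\ref{prop:agmon}}\label{sec:weights}

Let $0\le\mu<1/d$. For $s\ge0$ one has $(e^{\mu s}-1)e^{-s/d}\le\mu se^{-(1/d-\mu)s}\le\mu d/(e(1-\mu d))$. By the Schur test,
\begin{equation}\label{eq:schur}
\norm{A_{x,y}}\le\norm{\Hb_{x,y}}\big(e^{\mu|x-y|}-1\big)\ \text{ for all }x,y\quad\Longrightarrow\quad\norm A\le h(\mu):=\frac{K_d}e\,\frac{\mu d}{1-\mu d}.
\end{equation}
The length $\xi$ was defined so that $h(1/\xi)=\Delta$. By convexity, $h(s/\xi)\le s\Delta$ for $s\in[0,1]$.

As a first consequence, under Assumption~\ref{hyp:gap} we have $\norm{e^{\phi}(\Hb)^{-1}e^{-\phi}}\le(\Delta-h(\mu))^{-1}$ for every bounded function $\phi$ with Lipschitz constant $\mu<1/\xi$. The choice $\phi(z)=\mu\min(|z-y|,|x-y|)$ gives Assumption~\ref{hyp:loc} with $\kappa=1/\xi$, as claimed in Remark~\ref{rk:loc}.

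Now extend $H$, $D$ and $P_E$ by zero to $\Z$. If a function $\varphi$ is supported in $\Lambda_L$, then $\varphi V=0$ and $\varphi D=\varphi$, so that
\begin{equation}\label{eq:comm}
(\Hb\varphi-\varphi H)_{x,y}=D(y)\,\Hb_{x,y}\,\big(\varphi(y)-\varphi(x)\big).
\end{equation}

(a) The claim is trivial for $E\ge\Delta$. For $E<\Delta$ write $\tau=\tau(E)$, $P=P_E$, $w=e^{\tau\mu(L/2-r)}$ and $\varphi=w-1$. The function $\varphi$ is supported in $\Lambda_L$. By \eqref{eq:comm} and \eqref{eq:schur}, $\Hb\varphi-\varphi H=Aw$ with
\[
\norm A\le h(\tau\mu)\le(\Delta-E)(1-1/M).
\]
Since $\varphi HP=(\varphi P)(HP)$, the gap gives
\[
\Delta\norm{\varphi P}\le\norm{\Hb\varphi P}\le E\norm{\varphi P}+\norm A\,\norm{wP}.
\]
Thus $\norm{wP}\le1+\norm{\varphi P}\le1+(1-1/M)\norm{wP}$, that is, $\norm{wP}\le M$. We conclude with $\varrho^{-1}\le\varrho^{-\tau}=e^{-\tau\mu L/2}w$.

(b) Write $P=P_{1/(2\Gamma)}$, $w=e^{\mu L/2}\varrho^{-1}$ and $B=\Hb\chi-\chi H$. By \eqref{eq:comm}, $B_{x,y}\ne0$ requires one of $x,y$ to lie outside $\Lambda_L$, where $w=1$. In that case $w(x)\le e^{\mu|x-y|}$, so $\norm{wB}\le K_d$. Applying $\chi wG$ to $\Hb\chi P=\chi HP+BP$ we obtain
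\[
w\chi P=(\chi wGw^{-1})\big((w\chi P)(HP)+wBP\big).
\]
Hence $\norm{w\chi P}\le\frac12\norm{w\chi P}+\Gamma K_d$, and $\norm{wP}\le1+2K_d\Gamma$. \qed

\subsection{Proof of Proposition~\ref{prop:channels}}

Let $\tilde r(x)=\operatorname{sign}(x+\frac12)\,r(x)$. This function is $1$-Lipschitz and commutes with $V$. Put $\tilde H=e^{-\mu\tilde r}He^{\mu\tilde r}$ and $R=(\tilde H-i\Delta)^{-1}$. By \eqref{eq:schur}, $\norm{\tilde H-H}\le\Delta(1-1/M)$, so $\norm R\le M/\Delta$. The operator $\varrho Q\varrho$ has two nonzero blocks, and one of them is
\[
Y=\theta\varrho Q\varrho\theta^\perp=\Delta\,\theta R\theta^\perp=-\Delta\,\theta R[\theta,\tilde H]R\theta^\perp,\qquad\norm Y\le M.
\]
Let $n=\lceil4d\log(K_d/\Delta)\rceil$ and write $[\theta,\tilde H]=W_1+W_2$, where $W_1$ contains the entries with $|x-y|\le n$. Then $W_1$ is supported on $2n$ sites and has rank at most $4mn$. Since $1/d-\mu\ge1/d-1/\xi\ge1/(4d)$,
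\[
\norm{W_2}_2^2\le4m\sum_{x<0}\ \sum_{y\ge0,\ y-x>n}\norm{\Hb_{x,y}}^2e^{2\mu(y-x)}\le4mK_d^2\sum_{x<0}e^{-\max(n,|x|)/(2d)}\le4m\Delta^2(n+2d).
\]
Let $Y=Y_1+Y_2$ be the corresponding decomposition. Projecting on the range of $Y_1$ and on its orthogonal complement, we get
\[
\norm Y_2^2\le4mn\norm Y^2+\norm{Y_2}_2^2\le4mnM^2+4m(n+2d)M^4\le32\,\NN M^4.
\]
The other block is treated in the same way, with $\tilde r$ replaced by $-\tilde r$. For finite range, take $n=r_0$, so that $W_2=0$. \qed

\subsection{Proof of Proposition~\ref{prop:infinite}}

The argument is a variant of the Calder\'on--Fedosov trace formula for an index, adapted to an unbounded inverse. Let $W=[\theta,\Hb]$. We have $\norm{W_{x,y}}\le K_de^{-(|x|+|y|)/d}$, while the column $x$ of $G$ has norm $\mathcal O(e^{\epsilon|x|})$ for every $\epsilon>0$. So the expansion of $GW$ over the entries of $W$ converges in trace norm, and $\Hb GW=W$. It follows that $g(\Hb)W=(1-f(\Hb))GW$. As $\Hb$ is injective, $f(\Hb)\to0$ strongly when $\delta\to0$, and
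\[
\lim_{\delta\to0}\II_\infty(\delta)=\tfrac12\Tr(CGW)=\tfrac12\sum_{x<0\le y}\big(\tr(CG_{y,x}\Hb_{x,y})-\tr(CG_{x,y}\Hb_{y,x})\big).
\]
By chiral symmetry, the second trace is minus the complex conjugate of the first. The limit is therefore $\operatorname{Re}\Tr(CZ)$, where $Z=\theta^\perp GW\theta^\perp$.

Let $H_+=\theta^\perp\Hb\theta^\perp$, acting on the half-line, and let $P_+$ be the projection on its kernel. If $H_+\psi=0$, then $\Hb\psi=W\psi$, so $Z\psi=\psi$. Since $Z$ is trace class, $P_+$ has finite rank, and $\nu=\Tr(CP_+)$. Next,
\[
H_+Z=\theta^\perp\Hb(1-\theta)GW\theta^\perp=-(W\theta^\perp)^*\,G\,(W\theta^\perp)
\]
is Hermitian, whereas $Cg(H_+)$ is anti-Hermitian. The trace of their product is purely imaginary. Using $1=f(H_+)+g(H_+)H_+$ we conclude that
\[
\operatorname{Re}\Tr(CZ)=\operatorname{Re}\Tr\big(Cf(H_+)Z\big)\ \xrightarrow[\delta\to0]{}\ \operatorname{Re}\Tr(CP_+Z)=\operatorname{Re}\Tr(CZP_+)=\nu.\tag*{\qed}
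\]

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $T_L$ be the restriction of $T$ to the open chain, and let $T_Lu_j=\sigma_jv_j$, with $\sigma_1\le\sigma_2\le\dots$, be its singular value decomposition. Then
\begin{equation}\label{eq:svd}
\II=\sum_jf(\sigma_j)\big(\norm{\theta u_j}^2-\norm{\theta v_j}^2\big),\qquad\sigma_j\big(\norm{\theta u_j}^2-\norm{\theta v_j}^2\big)=\langle v_j,[T_L,\theta]u_j\rangle.
\end{equation}
Both examples have the form $(T\psi)(x)=t_1\psi(x-d)+t_2\psi(x+d)$ with $t_2-t_1=\Delta$ and $t_1\ge0$. They satisfy Assumption~\ref{hyp:gap}, and also Assumption~\ref{hyp:range} as long as $2et_2\le K_d$. Solving the recursions on the half-line gives $\nu=d$.

For the first example take $t_1=0$ and $t_2=\Delta$. Then $T_L^*T_L$ equals $\Delta^2$ except on the first $d$ sites, and $T_LT_L^*$ equals $\Delta^2$ except on the last $d$ sites; on those sites they vanish. Hence
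\begin{equation}\label{eq:flat}
\nu-\II=d\,f(\Delta)\ge d\,e^{-2\Delta/\delta}.
\end{equation}

For the second take $t_2=K_d/(2e)$, and set $q=t_1/t_2\in(0,1)$ and $n=L/(2d)$, which is even. After a change of signs of the basis vectors, $T_L$ is a direct sum of $d$ copies of each of the two $n\times n$ matrices
\[
(T'u)(i)=t_1u(i)-t_2u(i+1),\qquad(T''u)(i)=t_2u(i)-t_1u(i-1),\qquad0\le i<n.
\]
In each copy $\theta$ projects on $i<n/2$. All singular values of $T''$ are at least $\Delta$. So are all those of $T'$ except the smallest one $\sigma$, because $\norm{T'u}\ge\Delta\norm u$ when $u(0)=0$. By the second identity in \eqref{eq:svd}, in one pair $(T',T'')$ the singular values other than $\sigma$ contribute at most $f(\Delta)/\Delta$ times the trace norm $t_1+t_2$ of the commutator with $\theta$. This is at most $2f(\Delta)/(1-q)$.

The inverse of $T'$ has the nonnegative entries $t_1^{-1}q^{i-j}$ for $i\le j$, and zero otherwise. Summing along rows and columns gives $\sigma\ge\Delta q^n$. By the Perron--Frobenius theorem, we can choose the corresponding unit singular vectors $u,v$ nonnegative. From $T'^*v=\sigma u\ge0$ we get $v(j-1)\le qv(j)$, so $v(n-1)^2\ge1-q^2$. Then $u=\sigma T'^{-1}v$ yields
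\[
u(n/2)\ge\sigma t_1^{-1}q^{1-n/2}v(n-1)\ge(1-q)^{3/2}q^{n/2}.
\]
Consequently
\[
1-f(\sigma)\norm{\theta u}^2\ge\max\big(\tanh^2(\sigma/\delta),\,u(n/2)^2\big)\ge X:=\frac{(1-q)^3}2\max\Big(\min\Big(1,\frac{\Delta^2q^{2n}}{\delta^2}\Big),\,q^n\Big),
\]
and the second example satisfies $\nu-\II\ge dX-2df(\Delta)/(1-q)$.

Let $\mathcal E$ be the larger of the two errors. Combining the last inequality with \eqref{eq:flat}, we get $\mathcal E\ge d(1-q)X/3$ and $\mathcal E\ge de^{-2\Delta/\delta}$. Finally $1-q=2e\Delta/K_d$, and $\log(1/q)\le\Delta/t_1=2d/\xi_-$, so that $q^n\ge e^{-L/\xi_-}$. Bounding the maximum of three terms from below by their average ends the proof. \qed

\subsection{Proof of Theorem~\ref{thm:lyapunov}}\label{sec:lyapunov}

We fix a realization for which \eqref{eq:oseledets} holds and $\norm{t_{1,x}^{\pm1}}=e^{o(|x|)}$. The second property is almost sure by integrability. We write $A\lesssim B$ for $A\le e^{o(L)}B$.

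\paragraph{The inverse of $T_L$.}
Define $\tilde\phi_i(x)\in\mathbb C^m$ by the duality relations
\begin{equation}\label{eq:dual}
\tilde\phi_i(x)^*\,t_{1,x}\,\phi_j(x)=\begin{cases}1,&i=j,\\0,&i\ne j.\end{cases}
\end{equation}
Cramer's rule and \eqref{eq:oseledets} give $\norm{\tilde\phi_i(x)}\le e^{\gamma_ix+o(|x|)}$. The matrix $T_L$ is block triangular, and its inverse has the entries $\sum_i\phi_i(x)\tilde\phi_i(y)^*$ for $x\le y$ and zero otherwise. We write $T_L^{-1}=F+Y$, where
\begin{equation}\label{eq:Y}
F_{x,y}=\sum_{i\le k}\phi_i(x)\tilde\phi_i(y)^*,\qquad Y_{x,y}=\begin{cases}\ \ \sum_{i>k}\phi_i(x)\tilde\phi_i(y)^*,&x\le y,\\-\sum_{i\le k}\phi_i(x)\tilde\phi_i(y)^*,&x>y.\end{cases}
\end{equation}
Let $\gamma'=\max(0,\gamma_{k+1})$, or $\gamma'=0$ if $k=m$, so that $\gamma'<a$. On $\Lambda_L$ we have $\norm{Y_{x,y}}\lesssim e^{\gamma'\max(0,y-x)}$, whence
\[
\norm Y\lesssim e^{\gamma'L},\qquad\norm{\theta^\perp Y}+\norm{Y\theta}\lesssim e^{\gamma'L/2}.
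\]
Since $F$ has rank at most $k$, $\sigma_{k+1}\ge1/\norm Y$, and $\sigma_{k+1}/\delta_L$ grows exponentially. The terms $j>k$ in \eqref{eq:svd} therefore add up to a quantity smaller than any exponential. This settles the case $k=0$.

\paragraph{The small singular values.}
Let $k\ge1$ and $\gamma=\gamma_k>a$. From now on norms of sequences are taken on $\Lambda_L$. For $i\le k$ we have $\norm{\phi_i},\norm{\tilde\phi_i}\lesssim e^{\gamma_iL/2}$ and $\norm{\theta^\perp\phi_i},\norm{\theta\tilde\phi_i}\lesssim1$. Using \eqref{eq:dual} at the left end and at the right end of the chain respectively, we get, uniformly in the coefficients,
\begin{equation}\label{eq:indep}
\max_{i\le k}|c_i|\lesssim e^{-\gamma L/2}\Big\|\sum_{i\le k}c_i\phi_i\Big\|,\qquad\max_{i\le k}|c_i|\lesssim e^{-\gamma L/2}\Big\|\sum_{i\le k}c_i\tilde\phi_i\Big\|.
\end{equation}
So the $k$-th largest singular value of $F$ is at least $e^{\gamma L-o(L)}$. It is also at most $\norm{\phi_k}\norm{\tilde\phi_k}\lesssim e^{\gamma L}$. As $\norm Y$ is exponentially smaller, Weyl's inequality gives $\sigma_k=e^{-\gamma L+o(L)}$. Up to the negligible terms $j>k$,
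\begin{equation}\label{eq:deficit}
k-\II=\sum_{j\le k}\tanh^2(\sigma_j/\delta_L)+\sum_{j\le k}f(\sigma_j)\big(\norm{\theta^\perp u_j}^2+\norm{\theta v_j}^2\big).
\end{equation}
The first sum equals $e^{-2(\gamma-a)L+o(L)}$, and $f(\sigma_j)\to1$ for $j\le k$. It remains to show that the second sum equals $e^{-\gamma L+o(L)}$.

\paragraph{The tails.}
Let $\mathcal U$ be the span of $u_1,\dots,u_k$. For $u\in\mathcal U$ we have $u=FT_Lu+YT_Lu$ and $\norm{T_Lu}\le\sigma_k\norm u$. For large $L$ this gives
\[
\norm{YT_Lu}\le\tfrac12\norm u,\qquad\norm{\theta^\perp YT_Lu}\lesssim e^{-\gamma L+\gamma'L/2}\norm u.
\]
The vector $FT_Lu$ is a combination of $\phi_1,\dots,\phi_k$ of norm at most $\frac32\norm u$. By \eqref{eq:indep}, $\norm{\theta^\perp FT_Lu}\lesssim e^{-\gamma L/2}\norm u$. Hence $\norm{\theta^\perp u_j}^2\lesssim e^{-\gamma L}$ for $j\le k$. The same argument for $T_L^*$ gives $\norm{\theta v_j}^2\lesssim e^{-\gamma L}$.

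Conversely, $\norm{FT_Lu}\ge\frac12\norm u$ on $\mathcal U$, so $FT_L$ maps $\mathcal U$ onto the span of $\phi_1,\dots,\phi_k$. Choose $u\in\mathcal U$ with $FT_Lu=\phi_k$. Then $\norm u\le2\norm{\phi_k}\lesssim e^{\gamma L/2}$, while for large $L$
\[
\norm{\theta^\perp u}\ge\norm{\phi_k(0)}-e^{-(\gamma-\gamma')L/2+o(L)}\ge\tfrac12\norm{\phi_k(0)}.
\]
Therefore $\sum_{j\le k}\norm{\theta^\perp u_j}^2\ge\norm{\theta^\perp u}^2/\norm u^2\ge e^{-\gamma L-o(L)}$. With \eqref{eq:deficit}, this proves the theorem. \qed

\medskip
We finally check the first claim of Remark~\ref{rk:strip}. Suppose that no $\gamma_i$ vanishes, and define $Y$ on all of $\Z$ by \eqref{eq:Y} with $k=\#\{i:\gamma_i>0\}$. Relation \eqref{eq:dual} and $T\phi_j=0$ imply $T^*\tilde\phi_i=0$, so that $TY=YT=1$ entrywise. Moreover $\norm{Y_{x,y}}\le c_\epsilon e^{\epsilon(|x|+|y|)}e^{-\kappa|x-y|}$ for all $\epsilon>0$, with $\kappa=\min_i|\gamma_i|$. Thus $G=\left(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\right)$ satisfies Assumption~\ref{hyp:loc}.

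\end{document}
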